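# A triangle-inequality proof of the Reeves–Gastpar diversity bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reeves and Gastpar gave an explicit sampling rate at which the nearest subspace estimator approximately recovers the common support of $J$ sparse vectors. We prove their theorem, with the same constants, from Pythagoras' theorem, the triangle inequality and the moment generating function of a central chi-square variable. The proof needs no eigenvalues, determinants or noncentral chi-square estimates. We also give short proofs of their low-distortion and optimal-diversity laws, with constants independent of $J$.

## 1. The theorem and previous work

### Setting

We use the model of [1] and write $\gamma>0$ for the SNR. The support $S$ is a uniformly random $k$-subset of $[n]$. The vectors $X_1,\dots,X_J\in\mathbb R^n$ vanish outside $S$ and have i.i.d. $N(0,1)$ entries on $S$. We observe matrices $A_j\in\mathbb R^{m\times n}$ and vectors
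$$
Y_j=\sqrt{\gamma/k}\,A_jX_j+W_j,\qquad j=1,\dots,J.
$$
The entries of the $A_j$ and $W_j$ are i.i.d. $N(0,1)$, independent of the signals. The diversity $J$ is fixed, while $k/n\to\kappa\in(0,1/2)$ and $Jm/n\to\rho$.

An estimator $\hat S$ *achieves distortion $\alpha$* if
$$
\Pr\big[\max(|S\setminus\hat S|,|\hat S\setminus S|)>\alpha k\big]\to0 .
$$
Write $A_j(T)$ and $X_j(T)$ for the columns and entries indexed by $T$. The *nearest subspace estimator* returns a $k$-set $T$ minimizing
$$
D_T=\sum_{j=1}^J\operatorname{dist}\big(Y_j,\operatorname{span}A_j(T)\big)^2 .
$$

Let $\xi_J$ be the quantile function of $\chi^2_J/J$, and let $H$ be the binary entropy in nats. Define
$$
P_J(\beta)=\int_0^\beta\xi_J(p)\,dp,\qquad g(s)=\log(1+s)+\frac1{1+s}-1,
$$
$$
h(\beta)=\begin{cases}\kappa H(\beta)+(1-\kappa)H\!\left(\frac{\kappa\beta}{1-\kappa}\right),&\beta<1-\kappa,\\[2pt] H(\kappa),&\beta\ge1-\kappa.\end{cases}
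$$
These functions are continuous, and $g$ is positive and increasing for $s>0$. In the notation of [1], $h(\beta)=H(\kappa)-R(\kappa,\beta)$.

**Theorem 1.** *Fix $\alpha\in(0,1]$ and $t\in(0,1)$, and put*
$$
E_1(\beta)=\frac{2h(\beta)+\beta\kappa J\log\frac1{1-t}}{\frac1J\log\big(1+\frac t4J\gamma P_J(\beta)\big)},\qquad
E_2(\beta)=\frac{2h(\beta)}{g(\gamma P_1(\beta))}.
$$
*The nearest subspace estimator achieves distortion $\alpha$ whenever*
$$
\rho>\kappa J+\max_{\beta\in[\alpha,1]}\min\big(E_1(\beta),E_2(\beta)\big).\tag{1}
$$

The choice $t=16/25$ gives $t/4=4/25$ and $\log\frac1{1-t}=2\log(5/3)$. This is the main theorem, Theorem 1, of [1]. The case $\alpha=0$ is vacuous, since both $E_i(\beta)$ tend to infinity as $\beta\to0$.

**A misprint.** In [1], the denominator of $E_2$ is printed with $1/s$ in place of $1/(1+s)$, where $s=\gamma P_1(\beta)$. The authors' journal paper [2, Theorem 1] has $1/(1+s)$, as we do. The correction is necessary: Section 3 shows that the misprinted statement is false.

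### Previous proofs

The paper [1] states the theorem without proof. The case $J=1$ is proved in [2], where the constants $4/25$ and $\log(5/3)$ come from specializing a two-parameter bound. Reeves' thesis [3] is a longer account of this line of work; I have not been able to compare with its text.

The $E_2$ part is a routine Chernoff bound on a single residual. Its version for several vectors appears, for example, in Park, Yu and Lee [4, Lemmas 1–2]. This part does not give the correct low-distortion rate, because $g(s)\sim s^2/2$ as $s\to0$.

The difficulty lies in $E_1$, which requires comparing the strongly dependent residuals $D_T$ and $D_S$. The closest earlier comparisons are the following.

- **Wainwright [5]** conditions on the noise and applies noncentral chi-square tail bounds. He separately controls the noise part of $D_T-D_S$ as a difference of two low-dimensional chi-square variables.
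- **Rahnama Rad [6]** has the shortest argument I know that is strong enough to give $E_1$. It is written for $J=1$, but its Chernoff bound multiplies over $j$. He computes the moment generating function of an indefinite, noncentral Gaussian quadratic form, whose matrix $\Psi$ is a difference of projections. He then bounds the resolvent $(I-2u\Psi)^{-1}$, and bounds $\det(I-2u\Psi)$ using the fact that the nonzero eigenvalues of $\Psi$ come in opposite pairs.
- **Hormati, Karbasi, Mohajer and Vetterli [7, Lemma 1]** use the classical half-distance argument: an error forces $\|W\|$ to be at least half the distance from the signal to the wrong subspace. This is simple, but it involves the noise in all dimensions and is too weak to give $E_1$.

### What is new

The main contribution is the proof. Lemma 2 below shows that the half-distance argument needs only two projections of the noise, each of rank at most $J|S\setminus T|$. This three-line observation replaces the whole analysis of the quadratic form, and it gives exactly the constants of [1]. The dependence between the two projections never has to be examined. The $E_2$ estimate and the union bound are standard, and we include them in full.

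Section 2 is the complete proof of Theorem 1. Section 3 is supplementary. It proves Theorems 4(a) and 5 of [1], and the $\Theta(\log(1/\alpha))$ law of its Theorem 6. We do not treat the other results of [1].

## 2. Proof of Theorem 1

The only integral we need is
$$
\mathbb E\,e^{u\chi^2_d/2}=(1-u)^{-d/2}\qquad(u<1).\tag{2}
$$

### Step 1: geometry

**Lemma 2.** *Let $U,V$ be subspaces of a Euclidean space. Let $Q_U$ and $Q_V$ be the orthogonal projections onto $(U+V)\cap U^\perp$ and $(U+V)\cap V^\perp$. Let $y=\mu+w$ with $\mu\in U$. If $\operatorname{dist}(y,V)\le\operatorname{dist}(y,U)$, then*
$$
\operatorname{dist}(\mu,V)\le\|Q_Uw\|+\|Q_Vw\|.
$$

*Proof.* By Pythagoras, $\operatorname{dist}(y,U)^2=\operatorname{dist}(y,U+V)^2+\|Q_Uy\|^2$, and likewise for $V$. Hence $\|Q_Vy\|\le\|Q_Uy\|=\|Q_Uw\|$. Since $\mu\in U+V$,
$$
\operatorname{dist}(\mu,V)=\|Q_V\mu\|\le\|Q_Vy\|+\|Q_Vw\|\le\|Q_Uw\|+\|Q_Vw\|.\qquad\square
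$$

### Step 2: one competing support

**Lemma 3.** *Fix $S$ and the signals, and suppose $d=m-k>0$. For a $k$-set $T$, put*
$$
\ell=|S\setminus T|,\qquad s_j=\frac\gamma k\|X_j(S\setminus T)\|^2,\qquad s=\min_js_j .
$$
*Then for $t\in(0,1)$ and $\varepsilon>0$,*
$$
\Pr[D_T\le D_S]\le2(1-t)^{-J\ell/2}\prod_{j=1}^J\Big(1+\frac{ts_j}4\Big)^{-d/2},\tag{3}
$$
$$
\Pr[D_T\le(1+\varepsilon)Jd]\le e^{-Jd\,(g(s)-\varepsilon)/2}.\tag{4}
$$

*Proof.* Stack the observations as $Y=\mu+W\in\mathbb R^{Jm}$, and let $V_T=\bigoplus_j\operatorname{span}A_j(T)$. Then $\mu\in V_S$ and $D_T=\operatorname{dist}(Y,V_T)^2$.

Modulo $\operatorname{span}A_j(T)$, the $j$th block of $\mu$ equals $\sqrt{\gamma/k}\,A_j(S\setminus T)X_j(S\setminus T)$. This vector is $N(0,s_jI_m)$ and is independent of $A_j(T)$, whose span has codimension $d$ almost surely. So, with $Z_1,\dots,Z_J$ independent $\chi^2_d$ variables,
$$
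\operatorname{dist}(\mu,V_T)^2\sim\sum_js_jZ_j,\qquad D_T\sim\sum_j(1+s_j)Z_j.\tag{5}
$$

Apply Lemma 2 with $U=V_S$ and $V=V_T$. If $D_T\le D_S$, then one of $\|Q_UW\|$ and $\|Q_VW\|$ is at least $\frac12\operatorname{dist}(\mu,V_T)$. Therefore
$$
\mathbf 1\{D_T\le D_S\}\le e^{-t\operatorname{dist}(\mu,V_T)^2/8}\Big(e^{t\|Q_UW\|^2/2}+e^{t\|Q_VW\|^2/2}\Big).
$$
The projections depend only on the matrices. Each has rank at most $J\ell$, because $V_S+V_T$ is obtained from either summand by adjoining $J\ell$ vectors. By (2), the average of the bracket over $W$ is at most $2(1-t)^{-J\ell/2}$. Averaging next over the matrices, using (5) and (2), gives (3).

For (4), take $u=s/(1+s)$, so that $u(1+s_j)\ge s$ for every $j$. By Markov's inequality, (5) and (2), the probability is at most
$$
e^{u(1+\varepsilon)Jd/2}\,\mathbb E\,e^{-uD_T/2}\le e^{(u+\varepsilon)Jd/2}(1+s)^{-Jd/2}.
$$
This is (4), since $g(s)=\log(1+s)-u$. $\square$

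### Step 3: the union bound

Put $\delta=\rho-\kappa J$. Then $\delta>0$ by (1), and $Jd/n\to\delta$. For a $k$-set $T$, write $\beta=\ell/k$. All error terms below are uniform in $T$.

*Missed energy.* Realize the nonzero values as the first $k$ rows of one infinite i.i.d. array with $J$ columns. This does not change the error probability. Let $\hat\xi$ be the empirical quantile function of the $k$ row energies $\frac1J\sum_jX_j(i)^2$, $i\in S$. Any $\beta k$ of these energies sum to at least $k\int_0^\beta\hat\xi$.

By the strong law of large numbers, almost surely $\hat\xi\to\xi_J$ almost everywhere and $\int_0^1\hat\xi\to\int_0^1\xi_J$. By Scheffé's lemma, $\hat\xi\to\xi_J$ in $L^1$. The same argument applies to each column separately. Thus, almost surely,
$$
\sum_js_j\ge J\gamma P_J(\beta)-o(1),\qquad s\ge\gamma P_1(\beta)-o(1).\tag{6}
$$
Condition on $S$ and on an array satisfying (6). By bounded convergence, it suffices to show that the conditional error probability tends to zero.

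*Summing over $T$.* Take $\varepsilon=n^{-1/3}$. Since $D_S\sim\chi^2_{Jd}$, Chebyshev's inequality gives $\Pr[D_S>(1+\varepsilon)Jd]\to0$. Lemma 3, (6) and the inequality $\prod_j(1+x_j)\ge1+\sum_jx_j$ for $x_j\ge0$ give
$$
\Pr[D_T\le D_S\le(1+\varepsilon)Jd]\le e^{-n\Phi(\beta)/2+o(n)},
$$
where
$$
\Phi(\beta)=\max\Big\{\frac\delta J\log\Big(1+\frac t4J\gamma P_J(\beta)\Big)-\beta\kappa J\log\frac1{1-t},\ \ \delta\,g(\gamma P_1(\beta))\Big\}.
$$

Condition (1) says exactly that $\Phi>2h$ on $[\alpha,1]$. By compactness, $\Phi\ge2h+2\eta$ there for some $\eta>0$.

The number of sets $T$ with a given $\ell$ is $\binom k\ell\binom{n-k}\ell$, which is also at most $\binom nk$. By $\binom ab\le e^{aH(b/a)}$, this number is at most $e^{nh(\beta)+o(n)}$. An error requires $D_T\le D_S$ for some $T$ with $\alpha k<\ell\le k$. Its probability is therefore at most
$$
o(1)+k\,e^{-\eta n+o(n)}\longrightarrow0 .
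$$
This proves Theorem 1. $\blacksquare$

### Two extensions

*Other signal laws.* The law of the nonzero values enters only through (6). The same proof therefore covers any i.i.d. nonzero values with finite second moment, with $\xi_J$ the quantile function of the row energy. This is the extension announced in a footnote of [1].

*Sub-Gaussian noise.* Suppose that $W$ is independent of the matrices and signals, and that $\mathbb E e^{\langle v,W\rangle}\le e^{\|v\|^2/2}$ for all $v$. For an orthogonal projection $Q$ and an independent standard Gaussian vector $G$,
$$
\mathbb E\,e^{t\|QW\|^2/2}=\mathbb E\,e^{\sqrt t\langle QG,W\rangle}\le\mathbb E\,e^{t\|QG\|^2/2}.
$$
So (3) still holds, and Theorem 1 holds with $E_1$ in place of $\min(E_1,E_2)$, with unchanged constants.

## 3. The scaling laws

We return to the Gaussian model. Let $\rho^*(\alpha,J)$ be the infimum of the rates at which some estimator achieves distortion $\alpha$.

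For fixed $\alpha>0$, the $E_2$ bound gives
$$
\rho^*(\alpha,J)\le\kappa J+\frac{2H(\kappa)}{g(\gamma P_1(\alpha))}=\kappa J+\frac{(2+o(1))H(\kappa)}{\log\gamma}\qquad(\gamma\to\infty).
$$
This is Theorem 4(a) of [1]. At low distortion we have the following.

**Theorem 4.** *There is a constant $C=C(\kappa,\gamma)$ such that, for all $J\ge1$ and $0<\alpha\le10^{-3}$,*
$$
\frac{\kappa}{40\gamma}\,\alpha^{-2/J}\log\frac1\alpha\ \le\ \rho^*(\alpha,J)\ \le\ C\,\alpha^{-2/J}\Big(J+\log\frac1\alpha\Big).
$$

For fixed $J$ this is Theorem 5 of [1]. For $J=\Theta(\log(1/\alpha))$ it gives $\rho^*=\Theta(\log(1/\alpha))$, as in Theorem 6 of [1]. It also shows that no choice of $J$ improves this order.

*Proof.* **The diversity power.** We first show that
$$
\tfrac19\,\beta^{1+2/J}\le P_J(\beta)\le5\,\beta^{1+2/J}.\tag{7}
$$
By Markov's inequality and (2),
$$
\Pr[\chi^2_J\le Jx]\le e^{J/2}(1+1/x)^{-J/2}\le(ex)^{J/2}.
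$$
Hence $\xi_J(p)\ge p^{2/J}/e$, and integration gives the lower bound.

For the upper bound, put $x=5\beta^{2/J}$. If $x\ge1$, then $P_J(\beta)\le\beta\le\beta x$, because $\xi_J$ is increasing and has integral 1. If $x<1$, then
$$
\Pr[\chi^2_J\le Jx]\ge\Pr[\chi^2_1\le x]^J\ge\Big(\frac{2x}{\pi e}\Big)^{J/2}\ge\beta .
$$
So $\xi_J(\beta)\le x$, and again $P_J(\beta)\le\beta x$.

**Upper bound on $\rho^*$.** Use (3) with $t=1/2$. Almost surely, for large $n$, we have $s_j\le\gamma\|X_j\|^2/k\le2\gamma$ for all $j$ and $T$. Put $b=\frac12\log(1+\gamma/4)$. Concavity of the logarithm and (6) give
$$
\sum_j\log(1+s_j/8)\ge\frac b\gamma\sum_js_j\ge bJP_J(\beta)-o(1).
$$
Step 3 therefore applies with $\Phi(\beta)=\delta bP_J(\beta)-\beta\kappa J\log2$, and yields
$$
\rho^*(\alpha,J)\le\kappa J+\max_{\beta\in[\alpha,1]}\frac{2h(\beta)+\beta\kappa J\log2}{bP_J(\beta)}.
$$
We have $h(\beta)=O_\kappa(\beta\log(e/\beta))$. By (7), the fraction is at most a constant depending on $\kappa,\gamma$ times $\beta^{-2/J}(J+\log(e/\beta))$. This expression decreases in $\beta$, which proves the upper bound.

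**Lower bound on $\rho^*$.** We follow the idea of [8]: reveal the large coefficients and apply Fano's inequality. Suppose $\hat S$ achieves distortion $\alpha$ at rate $\rho$. Put $a=\lfloor\alpha k\rfloor$. Let $\Delta$ consist of the $2a$ indices of $S$ with the smallest row energies, and let $B=S\setminus\Delta$.

Let the side information $\mathcal F$ consist of the matrices, the set $B$ and the signal values on $B$. By permutation symmetry, given $\mathcal F$, the set $\Delta$ is a uniform $2a$-subset of the $N=n-k+2a$ indices outside $B$.

Subtracting the known contribution of $B$ from $Y$ leaves $\mu'+W$, where $\mu'$ is the contribution of $\Delta$. Mutual information is at most the average Kullback–Leibler divergence from any fixed output law. Taking that law to be $N(0,I)$ gives
$$
I(\Delta;Y\mid\mathcal F)\le\tfrac12\mathbb E\|\mu'\|^2=\tfrac12\gamma Jm\big(P_J(2\alpha)+o(1)\big).\tag{8}
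$$
Here we used $\int_0^{2a/k}\hat\xi\to P_J(2\alpha)$ from Step 3. This convergence also holds in mean, since the integral is at most the average row energy, which is bounded in $L^2$.

When $\hat S$ succeeds, $\hat S\setminus B$ has at most $3a$ elements and contains at least $a$ elements of $\Delta$. So, with probability tending to one, $\Delta$ lies in a list determined by $(\hat S,B)$ of size at most $L=\binom{3a}a\binom Na$. For large $n$ we have $N-a\ge k$, and hence
$$
\frac1L\binom N{2a}=\frac{\binom{N-a}a}{\binom{2a}a\binom{3a}a}\ge\frac{(k/a)^a}{27^a}\ge(27\alpha)^{-a}.
$$
Fano's inequality for lists gives
$$
I(\Delta;Y\mid\mathcal F)\ge(1-o(1))\,a\log\frac1{27\alpha}-\log2 .
$$
Compare this with (8), let $n\to\infty$, and use (7) and $\alpha\le10^{-3}$:
$$
\rho\ge\frac{2\kappa\alpha\log\frac1{27\alpha}}{\gamma P_J(2\alpha)}\ge\frac\kappa{40\gamma}\,\alpha^{-2/J}\log\frac1\alpha.\qquad\blacksquare
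$$

**Why the misprint must be corrected.** The printed denominator $\log(1+s)+1/s-1$ is smallest at $s=(1+\sqrt5)/2$, where it exceeds $1/2$. The printed $E_2$ is therefore at most $4H(\kappa)$ for every $\beta$. Read literally, the theorem would make every $\alpha>0$ achievable at the fixed rate $\kappa J+5H(\kappa)$. This contradicts Theorem 4 above, as well as Theorem 5 of [1].
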